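\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\E}{\mathbb E}
\newcommand{\NN}{\mathcal N}
\newcommand{\FF}{\mathcal F}
\newcommand{\HH}{\mathcal H^1}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\sA}{\mathsf A}
\newcommand{\sV}{\mathsf V}
\newcommand{\sJ}{\mathsf J}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\db}{\bar\partial}
\newcommand{\BV}{\mathrm{BV}_b}
\DeclareMathOperator{\erfc}{erfc}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\ld}{ld}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
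\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Counting statistics of the Ginibre ensembles in general domains]{Full counting statistics of the real, complex and symplectic Ginibre ensembles in general domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the Laplace transform of the number of eigenvalues in a set of finite perimeter for all three Ginibre ensembles, to order $\sqrt N$ in the exponent and for all real values of the parameters. In the real ensemble the real and non-real eigenvalues are counted jointly, and $N$ may have either parity. This gives a large deviation principle with speed $\sqrt N$. For the real and complex ensembles we also obtain the asymptotics of all cumulants. In the real case these were known only for centred discs and at leading order. For a centred disc of microscopic radius $R$ we reduce the error to a power of $\log R$, uniformly from the origin regime to the outside of the spectrum. The proof rests on an exact formula that expresses the squared generating functional of the real ensemble as a perturbed complex Ginibre determinant.
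\end{abstract}

\maketitle

\section{Introduction}

The distribution of the number of points in a given region, known as the full counting statistics (FCS), is the most direct measure of the rigidity of a point process. For independent points the variance of this number is comparable to its mean. For the eigenvalues of a large matrix with independent entries it is much smaller \cite{CEK}, a property called hyperuniformity. The basic models in which one can hope for exact asymptotics are the real, complex and symplectic Ginibre ensembles (GinOE, GinUE and GinSE). The GinUE is determinantal and also describes free fermions in the lowest Landau level. The other two are Pfaffian, and a GinOE matrix of size $N$ has in addition of order $\sqrt N$ real eigenvalues.

The GinUE is the best understood. For a centred disc its cumulants were computed in \cite{LMS}, the intermediate deviations of size $\sqrt N$ in \cite{Lac,FL}, and a precise expansion of the Laplace transform in \cite{Ch}. For smooth domains in the absence of a spectral edge, the higher cumulants follow from the Szeg\H o-type theorems of \cite{CE,LSS}. For sets of finite perimeter in the bulk the variance was found in \cite{Lin,LMO}, and for general potentials in \cite{MMO}.

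The disc statistics of the Pfaffian ensembles were studied by Akemann, Byun, Ebke and Schehr \cite{ABES}. They obtained all cumulants for the GinSE and its rotationally invariant deformations. For the GinOE they found the leading behaviour of the variances and the covariance of the real and non-real counts in the infinite ensemble \cite[Theorem 2.6]{ABES}. They conjectured the bulk and edge analogues, and asked for the higher cumulants and the intermediate deviations. Byun and Lee \cite{BL} have recently proved the conjecture, and found the leading order of all joint cumulants for centred discs and even $N$. They leave general domains open, and they observe a cancellation between the two kinds of eigenvalues for which they have no conceptual explanation. Two further results concern one kind of eigenvalue at a time: a central limit theorem for Lipschitz domains away from the real axis and the edge \cite{GLX}, and the intermediate deviations of the total number of real eigenvalues \cite{BJLS}.

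In this work we go beyond these results in three ways. First, we replace the disc by a set of finite perimeter, or more generally by a test function of bounded variation, whose discontinuities may meet both the real axis and the edge. Second, we compute the Laplace transform for all real parameters. This does not follow from the asymptotics of the individual cumulants, and it yields the intermediate deviations. Third, for discs in the GinOE we improve the error $o(R)$ of \cite{ABES,BL} to a power of $\log R$.

Our method is to compare the Pfaffian ensembles with the GinUE at finite $N$. The idea of squaring the Pfaffian and removing the sign kernel by differentiation, at the cost of a finite rank term, comes from the Hermitian theory of Tracy and Widom \cite{TW}. It was used for the real eigenvalues of the GinOE in \cite{RS}. We apply it to both kinds of eigenvalues at once, by means of the operator $z-\partial_z$ that generates the odd skew-orthogonal polynomials of \cite{FN}.

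Section~\ref{sec:main} states the results. The proofs for the GinUE, GinOE and GinSE occupy Sections~\ref{sec:U}, \ref{sec:O} and \ref{sec:S}, and Section~\ref{sec:conc} lists open questions. Appendix~\ref{app} collects the facts that we use about functions of bounded variation.

\section{Main results}\label{sec:main}

We write $z=x+iy$, $dA=d^2z/\pi$, $D_a=\{|z|<a\}$ and $\D=D_1$, and $\HH$ denotes length. A GinOE matrix ($\beta=1$) has $N^2$ independent centred real Gaussian entries of variance $1/N$. The eigenvalue densities of the GinUE ($\beta=2$) and GinSE ($\beta=4$) are proportional to
\[
\prod_{j<k}|z_j-z_k|^2\prod_{j=1}^Ne^{-N|z_j|^2},\qquad
\prod_{j<k}|z_j-z_k|^2|z_j-\bar z_k|^2\prod_{j=1}^N|z_j-\bar z_j|^2e^{-2N|z_j|^2}.
\]
For $\beta=4$ the spectrum consists of the $z_j$ and their conjugates. Let $n$ be the total number of eigenvalues, so that $n=N$ for $\beta=1,2$ and $n=2N$ for $\beta=4$. In all cases the limiting support is $\overline\D$. We assume $N\ge3$.

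The results involve two scaling functions, both analytic for $|\im s|<\pi$:
\begin{align}
\Phi(s;\cS)&=\frac1{\sqrt2\,\pi}\int_{-\infty}^{\cS}\Big[\log\Big(1+\frac{e^s-1}{2}\erfc(x)\Big)-s\one_{x<0}\Big]\,dx,\qquad \Phi(s)=\Phi(s;\infty),\\
\Psi(s)&=\frac1{2\pi}\int_\R\log\big(1+(e^s-1)e^{-k^2/2}\big)\,dk=-\frac{\Li_{3/2}(1-e^s)}{\sqrt{2\pi}} .
\end{align}
The first is known from discs in the GinUE \cite{Lac,FL,Ch}, and the second from \cite{BJLS}. The function $\Phi(s)$ is even, and $\Phi''(0)=1/(2\pi^{3/2})$.

\subsection{Linear statistics of bounded variation}

Let $\BV$ be the class of bounded Borel functions $f$ on $\C$ whose distributional gradient $Df$ is a finite measure. The indicator of a set belongs to $\BV$ exactly when the set has finite perimeter. Such an $f$ has a jump set $J_f$ with one-sided values $f^\pm$, and inner and outer traces $f^{\rm in},f^{\rm out}$ on $\partial\D$. We put
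\begin{equation}
\mathcal I(f)=\int_{J_f\cap\D}\Phi(f^+-f^-)\,d\HH+\int_{\partial\D}\Phi(f^{\rm in}-f^{\rm out};0)\,d\HH .
\end{equation}
The symmetrised function $F(z)=f(z)+f(\bar z)$ has the same trace $F_0$ on $\R$ from above and from below.

Let $f\in\BV$ be real, and let $g:\R\to\R$ be a step function with finitely many jumps. Summing over all $n$ eigenvalues $\lambda$, we define
\[
X^{(1)}=\sum_{\lambda\notin\R}f(\lambda)+\sum_{\lambda\in\R}g(\lambda),\qquad X^{(\beta)}=\sum_\lambda f(\lambda)\quad(\beta=2,4).
\]

\begin{thm}[\textbf{FCS of the three Ginibre ensembles}]\label{thm:main}
Let
\[
\Lambda^{(1)}(\tau)=\frac12\mathcal I(\tau F)+\frac12\int_{-1}^1\Psi\big(\tau(2g-F_0)\big)\,dx,\qquad
\Lambda^{(2)}(\tau)=\mathcal I(\tau f),\qquad \Lambda^{(4)}(\tau)=\frac12\mathcal I(\tau F).
\]
As $N\to\infty$, the following holds.
\begin{itemize}
\item[\textup{(i)}] \textup{\textbf{Laplace transform:}} For $\beta=1,2,4$ and every $\tau\in\R$,
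\begin{equation}\label{eq:main}
\log\E\, e^{\tau X^{(\beta)}}=\tau n\int_\D f\,dA+\sqrt n\,\Lambda^{(\beta)}(\tau)+o(\sqrt n).
\end{equation}
\item[\textup{(ii)}] \textup{\textbf{Cumulants:}} For $\beta=1,2$ and every $p\ge2$, the $p$-th cumulant of $X^{(\beta)}$ equals $\sqrt N\,\partial_\tau^p\Lambda^{(\beta)}(0)+o(\sqrt N)$.
\end{itemize}
\end{thm}

\subsection{Counting statistics of the GinOE in general domains}

We spell out one case. Let $\Omega$ be a Borel set of finite perimeter whose closure lies in $\D$ and whose topological boundary meets $\R$ in finitely many points. Let $\Omega'$ be its mirror image in $\R$, and let $\partial^*$ denote the reduced boundary. Define three lengths:
\begin{itemize}
\item $\ell_0$ is the length of $\Omega\cap\R$;
\item $\ell_1$ is the length of $\partial^*\Omega\setminus\partial^*\Omega'$;
\item $\ell_2$ is the length of the part of $\partial^*\Omega\cap\partial^*\Omega'$ where the two outer normals agree.
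\end{itemize}
Let $\NN^\R_\Omega$ and $\NN^\C_\Omega$ be the numbers of real and non-real GinOE eigenvalues in $\Omega$.

\begin{cor}[\textbf{Perimeter law and intermediate deviations}]\label{cor:domain}
For all $s,t\in\R$,
\[
\log\E\,e^{s\NN_\Omega^\R+t\NN_\Omega^\C}=tN\int_\Omega dA+\sqrt N\,\Lambda_\Omega(s,t)+o(\sqrt N),
\]
where
\[
\Lambda_\Omega(s,t)=\frac{\ell_0}2\Psi(2s-2t)+\ell_1\Phi(t)+\frac{\ell_2}2\Phi(2t).
\]
The vector $N^{-1/2}(\NN^\R_\Omega,\NN_\Omega^\C-N\int_\Omega dA)$ satisfies a large deviation principle with speed $\sqrt N$, whose rate function is the Legendre transform of $\Lambda_\Omega$. The joint cumulants of order at least two, divided by $\sqrt N$, converge to the corresponding derivatives of $\Lambda_\Omega$ at $0$. In particular, the two counts satisfy a joint central limit theorem on the scale $N^{1/4}$.
\end{cor}

\begin{rem}
The total count has variance
\[
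\Var(\NN^\R_\Omega+\NN^\C_\Omega)=\frac{\ell_1+2\ell_2}{2\pi^{3/2}}\sqrt N+o(\sqrt N).
\]
The case $\ell_2=0$ includes \cite{GLX}, and the case $\ell_1=0$ includes the centred disc. The factor two between them is caused by mirror symmetry of the boundary. A disc with non-real centre has the same leading cumulants as in the GinUE, even if it crosses the real axis. For a symmetric set, the rate function of the total count is half that of the GinUE.
\end{rem}

\subsection{Centred discs in the GinOE}

Write $\NN_a^\R$ and $\NN_a^\C$ for the two counts in $D_a$. With $R=a\sqrt N$ and $\cS=(N-R^2)/(\sqrt2R)$, put
\[
\mathcal L_{N,R}(s,t)=t\min(R^2,N)+\pi R\,\Phi(2t;\cS)+\min(R,\sqrt N)\,\Psi(2s-2t).
\]

\begin{thm}[\textbf{Uniform asymptotics for discs}]\label{thm:disc}
Fix $C_0\ge1$. Uniformly in $N$, in $2\le R\le C_0\sqrt N$ and in $s,t\in[-C_0,C_0]$,
\begin{equation}\label{eq:disc}
\log\E\,e^{s\NN_a^\R+t\NN_a^\C}=\mathcal L_{N,R}(s,t)+O(\log^2R).
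\end{equation}
For fixed $j,k$ with $j+k\ge1$, the $(j,k)$-th joint cumulant of $(\NN_a^\R,\NN_a^\C)$ equals
\[
\partial_s^j\partial_t^k\mathcal L_{N,R}(0,0)+O(\log^{j+k}R),
\]
with the same uniformity in $N$ and $R$.
\end{thm}

\begin{rem}
Letting $N\to\infty$ at fixed $R$ gives \cite[Theorem 2.6]{ABES} with error $O(\log^2R)$, and extends it to all cumulants. For instance, the total variance in the infinite GinOE is $2R/\sqrt\pi+O(\log^2R)$. Fixing $a$ or $\cS$ gives the bulk, edge and outside limits of \cite{BL}, now with a rate and for both parities of $N$.
\end{rem}

\begin{rem}
Proposition~\ref{prop:compare} below explains the cancellation observed in \cite{BL}. Up to a small error, $(\E\,e^{X^{(1)}})^2$ is a product of two determinants. One is the GinUE Laplace transform with test function $F$. The other lives on the real axis and depends only on $2g-F_0$. It equals one as soon as two real eigenvalues carry the same weight as a nearby conjugate pair, which is the case for the total count.
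\end{rem}

\section{Full counting statistics of the complex Ginibre ensemble}\label{sec:U}

\subsection{Toeplitz operators}

Let $\FF\subset L^2(\C,dA)$ be the closed span of the orthonormal functions $e_j(z)=z^je^{-|z|^2/2}/\sqrt{j!}$, and let $\FF_n$ be the span of $e_0,\dots,e_{n-1}$. The orthogonal projections $P$ and $P_n$ onto these spaces have kernels
\[
K(z,w)=e^{z\bar w-|z|^2/2-|w|^2/2},\qquad K_n(z,w)=K(z,w)Q(n,z\bar w),
\]
where $Q(n,\zeta)=e^{-\zeta}\sum_{j<n}\zeta^j/j!$. Note that $|K(z,w)|=e^{-|z-w|^2/2}$. The unit vectors $k_w=K(\cdot,w)$ satisfy $\langle\psi,k_w\rangle=\psi(w)$ for $\psi\in\FF$, and $\|P_nk_w\|^2=Q(n,|w|^2)$. Since $Q(n,\cdot)$ is the tail of a Gamma distribution, Chernoff's bound and Stirling's formula give
\begin{equation}\label{eq:Q}
\big|Q(n,r^2)-\one_{r<\sqrt n}\big|\le e^{-(r-\sqrt n)^2},\qquad Q(n,n+\sqrt{2n}\,\xi)\to\tfrac12\erfc(\xi),
\end{equation}
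for $r\ge0$ and locally uniformly in $\xi\in\C$, respectively.

Write $\varphi\otimes\psi=\langle\cdot,\psi\rangle\varphi$. For a function or distribution $h$ we set
\[
T(h)=\int h(z)\,k_z\otimes k_z\,dA(z),\qquad T_n(h)=P_nT(h)P_n\big|_{\FF_n}.
\]
For bounded $h$ we have $T(h)=PhP$. We denote the operator, trace and Hilbert--Schmidt norms by $\|\cdot\|$, $\|\cdot\|_1$ and $\|\cdot\|_2$, and we write $h_n(z)=h(z/\sqrt n)$. Andr\'eief's identity reads
\begin{equation}\label{eq:andreief}
\E\,e^{\tau X^{(2)}}=\det T_n(e^{\tau f_n}).
\end{equation}

It suffices to prove \eqref{eq:main} for $\tau=1$. We let $\tau$ vary in the rectangle
\[
U=\{|\re\tau|<2,\ |\im\tau|<\tau_0\},\qquad 0<\tau_0\le(1+2\|f\|_\infty+2\|g\|_\infty)^{-1}.
\]
On $U$ the functions $e^{\tau f}$, $e^{\tau F}$ and $e^{\tau(2g-F_0)}$ have real part at least some $c\in(0,1)$. An operator with real part at least $c$ has an inverse of norm at most $1/c$. Logarithms of determinants are the branches that vanish at $\tau=0$.

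We use two known inequalities. The quantity $\ld(Y)=\log\det(1+|Y|)$ satisfies \cite{SS}
\begin{equation}\label{eq:ld}
\log|\det(1+Y)|\le\ld(Y)\le\|Y\|_1,\qquad \ld(Y+Y')\le\ld(Y)+\ld(Y').
\end{equation}
Next, let $A$ be self-adjoint with spectrum in a compact interval on which $\phi$ is a complex $C^2$ function, and let $\Pi$ be an orthogonal projection of finite rank. With the trace taken over the range of $\Pi$, one has \cite{LS}
\begin{equation}\label{eq:LS}
\big|\Tr[\phi(\Pi A\Pi)-\Pi\phi(A)\Pi]\big|\le\tfrac12\|\phi''\|_\infty\|(1-\Pi)A\Pi\|_2^2 .
\end{equation}
Indeed, if $\psi=\Pi\psi$ is a unit eigenvector of $\Pi A\Pi$ with eigenvalue $\lambda$, Taylor's formula bounds $|\langle\phi(A)\psi,\psi\rangle-\phi(\lambda)|$ by $\frac12\|\phi''\|_\infty\|(A-\lambda)\psi\|^2$, and $(A-\lambda)\psi=(1-\Pi)A\psi$. The same proof allows infinite rank if $A\ge0$, $\Pi A\Pi$ is trace class and $\phi(0)=0$.

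\subsection{Three lemmas}

The first lemma is a form of the known result for discs.

\begin{lem}\label{lem:disc}
Let $\varphi:[0,1]\to\C$ be Lipschitz with $\varphi(0)=0$, let $R>0$ and let $\cS=(n-R^2)/(\sqrt2R)$. Then, with an absolute implied constant,
\[
\Tr\varphi(T_n(\one_{D_R}))=\varphi(1)\min(R^2,n)+\sqrt2R\int_{-\infty}^{\cS}\big[\varphi(\tfrac12\erfc x)-\varphi(1)\one_{x<0}\big]dx+O(\operatorname{Lip}\varphi).
\]
\end{lem}

\begin{proof}
The matrix $T_n(\one_{D_R})$ is diagonal with entries $\mathbb P(\xi>j)$, where $\xi$ is Poisson with mean $R^2$. So the trace is $\int_0^n\varphi(\mathbb P(\xi>r))\,dr$. Put $x=(r-R^2)/(\sqrt2R)$. The $L^1$ Berry--Esseen bound \cite{CGS}, applied to $\xi$ as a sum of $\lceil R^2\rceil$ independent Poisson variables, gives $\int_\R|\mathbb P(\xi>r)-\frac12\erfc x|\,dr\le C$. It remains to change variables and to move the lower limit from $-R/\sqrt2$ to $-\infty$, which costs $O(\operatorname{Lip}\varphi)$.
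\end{proof}

The second lemma controls the long-range correlations along the edge.

\begin{lem}\label{lem:edge}
For $v\in\BV$ we have $\|(P-P_n)v_nP_n\|_2^2=o(\sqrt n)$.
\end{lem}

\begin{proof}
For bounded $h$ let $E_n(h)=(P-P_n)h_nP_n=\int h_n(z)\,(P-P_n)k_z\otimes P_nk_z\,dA$. By \eqref{eq:Q},
\[
\|E_n(h)\|_2^2\le\|E_n(h)\|\,\|E_n(h)\|_1\le\|h\|_\infty\int|h_n(z)|\,e^{-(|z|-\sqrt n)^2/2}\,dA(z).
\]
Given $\delta>0$, choose Fej\'er means $b^{\rm in},b^{\rm out}$ of the two traces of $v$, of some degree $d$, that lie within $\delta$ of these traces in $L^1(d\theta)$. Let $b(re^{i\theta})$ equal $b^{\rm in}(\theta)$ for $r<1$ and $b^{\rm out}(\theta)$ for $r>1$. By (B3) in Appendix~\ref{app}, $\limsup n^{-1/2}\|E_n(v-b)\|_2^2\le C\delta$. Moreover $\langle b_ne_j,e_k\rangle=0$ for $|j-k|>d$. Hence $E_n(b)$ has rank at most $d$, and $\|E_n(b)\|_2=O(1)$.
\end{proof}

The third lemma localises an integral on the jump set. It is a multi-point relative of the jump detection formula in \cite{Pol}. The normal $\nu_w$ and the two-valued blow-up $v_w$ at $w\in J_v$ are defined in (B2), and $\zeta\cdot\nu=\re(\zeta\bar\nu)$.

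\begin{lem}\label{lem:blowup}
Let $v\in\BV$ be real and $h_1,\dots,h_p\in\C$. Let $H\in C^2(\R^p)$ vanish on the diagonal together with its gradient, and set $H_\eps(z)=H(v(z+\eps h_1),\dots,v(z+\eps h_p))$. Let $|\chi_\eps|\le1$, and suppose that for $\HH$-almost every $w\in J_v$ we have $\chi_\eps(w+\eps\zeta)\to\chi_w(\zeta\cdot\nu_w)$ for all $\zeta\in\C$ as $\eps\to0$. Then
\[
\frac1\eps\int\chi_\eps H_\eps\,d^2z\to\int_{J_v}\int_\R\chi_w(s)\,H\big(v_w(s\nu_w+h_1),\dots,v_w(s\nu_w+h_p)\big)\,ds\,d\HH(w).
\]
\end{lem}

\begin{proof}
Let $\rho=1+\max|h_j|$, and let $D(z,r)$ be the disc with centre $z$ and radius $r$. Let $\Theta_\eps(z)$ be the average of $\chi_\eps H_\eps$ over $D(z,\eps)$, and put $\mu_\eps(z)=\eps^{-1}|Dv|(D(z,\rho\eps))$. On bounded sets, $|H(a)|\le C\sum_j|a_j-a_0|^2$ for any real $a_0$. Thus the Poincar\'e inequality (B1) gives $|\Theta_\eps|\le C\min(1,\mu_\eps^2)$. With $0/0=0$, it follows that $|\Theta_\eps/\mu_\eps|\le C\min(1,\mu_\eps)$. By Fubini's theorem,
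\begin{equation}\label{eq:fubini}
\frac1\eps\int\chi_\eps H_\eps\,d^2z=\frac1\eps\int\Theta_\eps\,d^2z=\int d|Dv|(w)\int_{|\zeta|<\rho}\frac{\Theta_\eps}{\mu_\eps}(w+\eps\zeta)\,d^2\zeta .
\end{equation}
We apply dominated convergence, using (B2). For $|Dv|$-almost every $w\notin J_v$ we have $\mu_\eps(w+\eps\zeta)\to0$, so the inner integral tends to zero.

For $w\in J_v$, let $\gamma_w(s)$ be the integrand in the statement. It vanishes for $|s|>\rho-1$. For almost every such $w$, and with $s=\zeta\cdot\nu_w$,
\[
\mu_\eps(w+\eps\zeta)\to2|v^+-v^-|\sqrt{\rho^2-s^2},\qquad \Theta_\eps(w+\eps\zeta)\to\int_\D\gamma_w(s+\re\zeta')\,dA(\zeta').
\]
The chord $\{|\zeta|<\rho,\ \zeta\cdot\nu_w=s\}$ has length $2\sqrt{\rho^2-s^2}$. So the inner integral in \eqref{eq:fubini} tends to $|v^+-v^-|^{-1}\int\gamma_w\,ds$. Since $|Dv|=|v^+-v^-|\HH$ on $J_v$, the lemma follows.
\end{proof}

\subsection{Asymptotics of the determinant}

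By \eqref{eq:andreief} and Cauchy's formula, the next proposition proves Theorem~\ref{thm:main} for $\beta=2$.

\begin{prop}\label{prop:U}
For real $f\in\BV$, locally uniformly in $\tau\in U$,
\[
\log\det T_n(e^{\tau f_n})=\tau n\int_\D f\,dA+\sqrt n\,\mathcal I(\tau f)+o(\sqrt n).
\]
The same holds with $F$ in place of $f$.
\end{prop}

\begin{proof}
For real $v\in\BV$ and $\phi\in C^2$ put $\sigma_n(\phi)=n^{-1/2}\Tr[\phi(T_n(v_n))-T_n(\phi(v_n))]$. We first show that
\begin{equation}\label{eq:szego}
\sigma_n(\phi)\to\int_{J_v\cap\D}\Gamma_\infty(v^+,v^-)\,d\HH+\int_{\partial\D}\Gamma_0(v^{\rm in},v^{\rm out})\,d\HH,
\end{equation}
where, with $q=\frac12\erfc x$,
\[
\Gamma_\cS(\alpha,\alpha')=\frac1{\sqrt2\,\pi}\int_{-\infty}^\cS\big[\phi(q\alpha+(1-q)\alpha')-q\phi(\alpha)-(1-q)\phi(\alpha')\big]\,dx .
\]
If $v$ equals $\alpha$ on $D_a$ and $\alpha'$ elsewhere, with $a=\frac12$ or $a=1$, this is Lemma~\ref{lem:disc}.

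\emph{Step 1: monomials.} Let $\phi(x)=x^p$ with $p\ge2$. By \eqref{eq:LS} with $A=T(v_n)$ and Lemma~\ref{lem:edge}, we may replace $T_n(v_n)^p$ by $P_nT(v_n)^pP_n$. With $H(a)=a_1\cdots a_p-\frac1p\sum_ja_j^p$, this gives
\[
\sigma_n(\phi)=\frac1{\sqrt n}\int_{\C^p} K(z_1,z_2)\cdots K(z_{p-1},z_p)K_n(z_p,z_1)\,H(v_n(z_1),\dots,v_n(z_p))\prod_jdA(z_j)+o(1).
\]
Substitute $z_j=z/\eps+h_j$, where $\eps=n^{-1/2}$ and $h_1=0$. A cyclic product of kernels $K$ is translation invariant, so the main term becomes
\[
\int_{\C^{p-1}}\prod_{j=2}^pK(h_{j-1},h_j)\,dA(h_j)\ \frac1{\pi\eps}\int\chi_\eps H_\eps\,d^2z,\qquad \chi_\eps(z)=e^{-|h_p|^2/2}Q(n,z_p\bar z_1).
\]
Here $|\chi_\eps|=|K_n(z_p,z_1)|\le1$. Take $z=w+\eps\zeta$. By \eqref{eq:Q} and the Cauchy--Schwarz inequality, $Q(n,z_p\bar z_1)$ tends to $1$ if $|w|<1$ and to $0$ if $|w|>1$. If $|w|=1$, it tends to $\frac12\erfc(\sqrt2\,\zeta\cdot w+h_p\bar w/\sqrt2)$. Since $\nu_w=\pm w$ almost everywhere on $J_v\cap\partial\D$, Lemma~\ref{lem:blowup} applies for each $h$. By (B1) we have $\eps^{-1}\int|H_\eps|\le C\sum|h_j|$, so the limit passes under the $h$-integral.

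Rotating the variables $h_j$ removes the dependence on $\nu_w$, and on $w\in\partial\D$. We obtain \eqref{eq:szego} with two functions of $(\alpha,\alpha')$ that do not depend on $v$ in place of $\Gamma_\infty$ and $\Gamma_0$. The two radial examples above identify these functions as $\Gamma_\infty$ and $\Gamma_0$.

\emph{Step 2: real $\tau$.} We have $\|(1-P_n)v_nP_n\|_2^2=-\sqrt n\,\sigma_n(x^2)=O(\sqrt n)$. So \eqref{eq:LS}, with $A$ the multiplication by $v_n$, gives $|\sigma_n(\phi)|\le C\|\phi''\|_\infty$. Also $|\Gamma_\cS|\le C\|\phi''\|_\infty(\alpha-\alpha')^2$. Polynomial approximation now proves \eqref{eq:szego} in general.

Take $v=e^{\tau f}$ and $\phi=\log$. With $s=\log(\alpha/\alpha')$, we find $\Gamma_\infty=\Phi(s)$ and $\Gamma_0=\Phi(s;0)+(2\pi)^{-3/2}s$. On the other hand, \eqref{eq:Q} and (B3) give
\[
\Tr T_n(f_n)=\int f_n\,Q(n,|z|^2)\,dA=n\int_\D f\,dA-\frac{\sqrt n}{(2\pi)^{3/2}}\int_{\partial\D}(f^{\rm in}-f^{\rm out})\,d\HH+o(\sqrt n).
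\]
Together these prove the proposition for real $\tau$.

\emph{Step 3: complex $\tau$.} For $\tau\in U$ and $v=e^{\tau f}$,
\[
\partial_\tau\log\det T_n(v_n)-\Tr T_n(f_n)=\Tr\big[T_n(v_n)^{-1}P_nv_n(1-P_n)f_nP_n\big].
\]
For bounded $h$ we have $\|(1-P_n)hP_n\|_2^2=\frac12\iint|h(z)-h(w)|^2|K_n(z,w)|^2\,dA\,dA$. Since $v$ is a Lipschitz function of $f$, the last trace is bounded by $C\|(1-P_n)f_nP_n\|_2^2=O(\sqrt n)$, uniformly on $U$. Vitali's theorem completes the proof. The argument for $F$ is identical.
\end{proof}

\section{Full counting statistics of the real Ginibre ensemble}\label{sec:O}

\subsection{A determinant on the real axis}

Define $G:\FF\to L^2(\R)$ by $G\psi=(2\pi)^{-1/4}\psi|_\R$. Then $GG^*$ is the convolution with the standard Gaussian density, so $\|G\|=1$. For bounded $b$ on $\R$ we have $G^*bG=(2\pi)^{-1/2}\int b(x)\,k_x\otimes k_x\,dx$. On $\FF_N$ we set
\[
S_N(b)=1+P_NG^*(b-1)GP_N .
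\]
If $\re b\ge c$ with $c\le1$, then $S_N(b)$ has real part at least $c$.

\begin{lem}\label{lem:line}
Let $h=2g-F_0$. Locally uniformly in $\tau\in U$,
\[
\log\det S_N(e^{\tau h_N})=\sqrt N\int_{-1}^1\Psi(\tau h)\,dx+o(\sqrt N).
\]
If $h=s\one_{[-a,a]}$ with $s$ bounded, the error is $O(1)$, uniformly in $a>0$ and $\tau\in U$.
\end{lem}

\begin{proof}
Let $b=(e^{\tau h}-1)\one_{[-1,1]}$. By \eqref{eq:Q},
\[
\big\|P_Nk_x\otimes P_Nk_x-\one_{|x|<\sqrt N}\,k_x\otimes k_x\big\|_1\le2e^{-(|x|-\sqrt N)^2/2}.
\]
So $S_N(e^{\tau h_N})$, extended to $\FF$ by the identity, differs from $1+G^*b_NG$ by $O(1)$ in trace norm. Every operator on the segment between them has real part at least $c$. Hence their log-determinants differ by $O(1)$.

The $\tau$-derivative of $\log\det(1+G^*b_NG)$ is $O(\sqrt N)$ on $U$. The quantity $N^{-1/2}\Tr(b_NGG^*)^p$ is bounded by $\|b\|_\infty^p$, and it tends to $(2\pi p)^{-1/2}\int b^p\,dx$ by continuity of translations in $L^1$. Summing the logarithmic series proves the first claim for small $\tau$, and Vitali's theorem extends it to $U$.

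In the special case, $b_N=(e^{\tau s}-1)\one_I$ for an interval $I$. Apply \eqref{eq:LS} with $A=GG^*$, $\Pi=\one_I$ and $\phi(x)=\log(1+(e^{\tau s}-1)x)$. Since $A$ is the Fourier multiplier $e^{-k^2/2}$, we have $\Tr\Pi\phi(A)\Pi=|I|\,\Psi(\tau s)$, while $\|(1-\Pi)A\Pi\|_2\le C$.
\end{proof}

\subsection{An exact formula at finite $N$}

Let $u$ be a complex step function on $\R$ with jumps $[u]_l=u(x_l+)-u(x_l-)$ at $x_1,\dots,x_d$. Let $v\in\BV$ be complex with $v(\bar z)=v(z)$, and let $v_0$ be its trace on $\R$. Consider the GinOE average
\[
Z_N(u,v)=\E\prod_{\lambda\in\R}u(\sqrt N\lambda)\prod_{\im\lambda>0}v(\sqrt N\lambda).
\]
Put $m(y)=\sqrt{\pi/2}\,\sgn(y)\,e^{2y^2}\erfc(\sqrt2|y|)$. This function satisfies
\begin{equation}\label{eq:m}
|m(y)|\le\frac C{1+|y|},\qquad 2ym-\tfrac12m'=1-\sqrt{\pi/2}\,\delta(y).
\end{equation}
Sinclair's formula \cite{Si} states that, up to a factor depending only on $N$, $Z_N(u,v)$ is the Pfaffian of the $N\times N$ matrix
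\[
\mathcal A_{jk}=\iint_{\R^2}\sgn(x'-x)\,(ue_j)(x)\,(ue_k)(x')\,dx\,dx'-2\sqrt{2\pi}\,i\int mv\,e_j(\bar z)e_k(z)\,dA .
\]
For odd $N$ the matrix is first bordered antisymmetrically by the vector $b_j=\int_\R ue_j\,dx$. For either parity, the square of this Pfaffian is $\det(\mathcal A+bb^T)$. Indeed, $\det(\mathcal A+bb^T)$ is the sum of $\det\mathcal A$ and the bordered determinant, and the one of odd size vanishes. Thus $Z_N^2$ is proportional to $\det[B(e_j,e_k)]_{j,k<N}$, where
\[
B(\varphi,\psi)=\frac1{\sqrt{2\pi}}\iint_{x<x'}(u\varphi)(x)\,(u\psi)(x')\,dx\,dx'-i\int mv\,\varphi(\bar z)\psi(z)\,dA .
\]

\begin{prop}[\textbf{The squared GinOE functional}]\label{prop:exact}
Let $\gamma_N=\int_0^\infty e_{N-1}\,dx$, and define
\[
\sA=T(v)+G^*(u^2-v_0)G+iT(m\db v),\qquad
\sV\psi=\frac1{\sqrt{2\pi}}\sum_{l=1}^d[u]_l\Big(\int_{x_l}^\infty u\psi\,dx\Big)k_{x_l}.
\]
Then $Z_N(u,v)^2=\det M$, where $M$ acts on $\FF_N$ by
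\[
M\psi=P_{N-1}(\sA-\sV)\psi+\gamma_N^{-1}B(e_0,\psi)\,e_{N-1}.
\]
\end{prop}

\begin{proof}
Let $Le_j=\sqrt{j+1}\,e_{j+1}-\sqrt j\,e_{j-1}$, so that $L$ acts as $z-\partial_z$ on the polynomial factor. On $\R$ we have $Le_j=-e_j'$. On $\C$, for $\psi\in\FF_N$,
\[
(Le_j)(\bar z)\,\psi(z)=-(2iy+\db)\big[e_j(\bar z)\psi(z)\big].
\]
For bounded $h$, integration by parts therefore gives
\begin{equation}\label{eq:ibp}
i\langle T(h)\psi,Le_j\rangle=\langle T(2yh+i\db h)\psi,e_j\rangle .
\end{equation}
Take $h=mv$. By \eqref{eq:m} and (B3), $2yh+i\db h=v-\sqrt{\pi/2}\,v_0\,\delta(y)+im\db v$. In other words,
\begin{equation}\label{eq:Aalt}
T\big(2ymv+i\db(mv)\big)=\sA-G^*u^2G .
\end{equation}
For the part of $B$ on the real axis, put $W(x)=\int_x^\infty u\psi$. Then
\[
\frac1{\sqrt{2\pi}}\int e_j'\,uW\,dx=-\frac1{\sqrt{2\pi}}\int e_j\,d(uW)=\langle(G^*u^2G-\sV)\psi,e_j\rangle .
\]
Adding the two parts, we obtain
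\begin{equation}\label{eq:rows}
-B(Le_j,\psi)=\langle(\sA-\sV)\psi,e_j\rangle .
\end{equation}
The vectors $Le_0,\dots,Le_{N-2},e_0$ form a basis of $\FF_N$. Hence $Z_N^2=c_N\det M$, with $c_N$ independent of $u$ and $v$.

To find $c_N$, take $u=v=1$. Then $\sA=1$, $\sV=0$, and $B(\varphi,\psi)+B(\psi,\varphi)=(2\pi)^{-1/2}\int_\R\varphi\int_\R\psi$. Together with \eqref{eq:rows}, this gives $B(e_0,Le_j)=\delta_{j0}=\int_0^\infty Le_j$ and $B(e_0,e_0)=\int_0^\infty e_0$. Therefore
\begin{equation}\label{eq:B0}
B(e_0,\psi)=\int_0^\infty\psi\,dx\qquad(u=v=1).
\end{equation}
So $M$ is triangular with unit diagonal, and $c_N=1$.
\end{proof}

\subsection{Comparison with the GinUE}

Now take $u=e^{\tau g_N}$ and $v=e^{\tau F_N}$, so that $Z_N(u,v)=\E\,e^{\tau X^{(1)}}$. Define
\[
\Delta(\tau)=\frac{Z_N(u,v)^2}{\det T_N(v)\,\det S_N(u^2/v_0)},\qquad
\cE_N=\log N+\int\frac{d|DF_N|}{1+|y|}.
\]
The function $\Delta$ is analytic on $U$ and positive for real $\tau$, and $\Delta(0)=1$.

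\begin{prop}[\textbf{Factorisation}]\label{prop:compare}
With constants depending only on $U$, on bounds for $\|f\|_\infty$ and $\|g\|_\infty$, and on the number $d$ of jumps of $g$, we have
\begin{itemize}
\item[\textup{(i)}] $\log|\Delta(\tau)|\le C\cE_N$ for all $\tau\in U$;
\item[\textup{(ii)}] $|\partial_\tau^p\log\Delta(0)|\le C_p(\cE_N+\log^pN)$ for all $p\ge1$.
\end{itemize}
\end{prop}

\begin{proof}
On $\FF_N$ let $\sA_N=P_N\sA P_N$ and $\Sigma=T_N(v)S_N(u^2/v_0)$. Both $\Sigma$ and $\Sigma^{-1}$ are uniformly bounded on $U$.

\emph{Step 1: we show that $\|\sA_N-\Sigma\|_1\le C\cE_N$.} We have
\[
\sA_N-\Sigma=iT_N(m\db v)+\frac1{\sqrt{2\pi}}\int\Big(\frac{u^2}{v_0}-1\Big)(x)\,\big[(v_0(x)-T_N(v))P_Nk_x\big]\otimes P_Nk_x\,dx .
\]
The first term has trace norm at most $C\int|m|\,d|Dv|\le C\cE_N$. In the second term, write
\[
(v_0(x)-T_N(v))P_Nk_x=P_N(v_0(x)-T(v))k_x+P_NT(v)(P-P_N)k_x .
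\]
The last summand contributes at most $C\int\|(P-P_N)k_x\|\,\|P_Nk_x\|\,dx\le C$, by \eqref{eq:Q}. The other summand has norm at most $\int|v(x+\zeta)-v_0(x)|\,e^{-|\zeta|^2/2}\,dA(\zeta)$. By \eqref{eq:trace}, its integral over $x$ is at most $C\cE_N$.

\emph{Step 2: operator bounds.} The functionals $\psi\mapsto\int_x^\infty u\psi$ are not uniformly bounded on $\FF_N$. We therefore also use the norm
\[
\|\psi\|_*=\int_0^\infty\max_{|z|=r}|\psi(z)|\,dr,
\]
and the same symbol for the induced operator norm. We claim that
\begin{equation}\label{eq:gauss}
|\psi(z)|+|\sA\psi(z)|\le C\int e^{-|z-w|^2/4}|\psi(w)|\,dA(w),\qquad\psi\in\FF .
\end{equation}
By \eqref{eq:m} and \eqref{eq:Aalt}, it suffices to check this bound for $T(h)$, $G^*hG$ and $T(\db h)$ with $h$ bounded. For $T(h)$, which includes the identity, it is clear. For $G^*hG$ it follows from the reproducing formula and $\int_\R|K(z,x)K(x,w)|\,dx\le\sqrt\pi\,e^{-|z-w|^2/4}$. For the last operator it follows from
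\begin{equation}\label{eq:dbar}
T(\db h)\psi(z)=-\int(z-w)K(z,w)h(w)\psi(w)\,dA(w).
\end{equation}

By \eqref{eq:gauss}, $\|\sA\|\le C$. The arc length integral of $e^{-|z-w|^2/8}$ over any circle is bounded by an absolute constant. Hence the integral of $e^{-|z-w|^2/4}$ over $|w|=r$ is at most $Ce^{-(|z|-r)^2/8}$. So \eqref{eq:gauss} also gives $\|\sA\|_*\le C$ and $\sup|\psi|\le C\|\psi\|_*$.

Next, $\int_\R|\psi|\le2\|\psi\|_*$ and $\|k_x\|_*\le\sqrt{2\pi}$. Therefore $\|\sV\|_*\le C$ and $|B(e_0,\psi)|\le C\|\psi\|_*$. We also have $\|e_{N-1}\|_*=\gamma_N$. Finally, $P_{N-1}$ and $P_N$ act on each centred circle as Fourier partial sums, so their $*$-norms on $\FF$ are $O(\log N)$. Altogether,
\begin{equation}\label{eq:star}
\|M\|_*+\|\sA_N\|_*\le C\log N\qquad(\tau\in U).
\end{equation}
By Stirling's formula $\|e_j\|_*\asymp(j+1)^{-1/4}$, and by Cauchy's estimate $|\langle\psi,e_j\rangle|\,\|e_j\|_*\le\|\psi\|_*$. Thus $cN^{-1/4}\|\psi\|_*\le\|\psi\|\le CN^{3/4}\|\psi\|_*$ on $\FF_N$. It follows that $\|M-\sA_N\|\le CN^2$. Moreover, $M-\sA_N$ has rank at most $d+1$.

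\emph{Step 3: conclusion.} Put $Y_1=\Sigma^{-1}(\sA_N-\Sigma)$ and $Y_2=\Sigma^{-1}(M-\sA_N)$. By Proposition~\ref{prop:exact}, $\Delta=\det(1+Y_1+Y_2)$. Then \eqref{eq:ld} gives
\[
\log|\Delta|\le\|Y_1\|_1+(d+1)\log(1+\|Y_2\|)\le C\cE_N,
\]
which is (i).

For (ii), write $\Delta=\det(1+Y_1)\det(\sA_N^{-1}M)$ near $\tau=0$. The operator $Y_1$ is analytic and uniformly bounded on $U$, and $Y_1(0)=0$. By the Schwarz lemma, $\|Y_1\|\le\frac12$ on a fixed disc about $0$. There $|\log\det(1+Y_1)|\le2\|Y_1\|_1$, so the derivatives of this logarithm at $0$ are $O(\cE_N)$.

At $\tau=0$ we have $\sA_N=1$ and, by \eqref{eq:B0}, $M=1+Y_0$ with
\[
Y_0\psi=\Big(\gamma_N^{-1}\int_0^\infty\psi\,dx-\langle\psi,e_{N-1}\rangle\Big)e_{N-1},\qquad Y_0^2=0,\qquad\|Y_0\|_*\le2 .
\]
By \eqref{eq:star} and the Schwarz lemma, $M$, $\sA_N$ and their inverses have bounded $*$-norms for $|\tau|\le c/\log N$. On this disc the eigenvalues of $\sA_N^{-1}M$ have moduli in $[1/C,C]$, and at most $d+1$ of them differ from $1$. So $\log\det(\sA_N^{-1}M)$ is analytic there, with bounded real part. By the Borel--Carath\'eodory inequality, its $p$-th derivative at $0$ is $O(\log^pN)$.
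\end{proof}

Part (i) is only an upper bound, and $\Delta$ may have complex zeros. The following Cartan-type estimate provides a lower bound at enough real points.

\begin{lem}\label{lem:cartan}
Let $\Delta$ be analytic on $U$, with $\Delta(0)=1$ and $\log|\Delta|\le\cE$. For every $\eta\in(0,\frac12]$ there is a $\tau\in[1-\eta,1]$ with $\log|\Delta(\tau)|\ge-C\cE\log(1/\eta)$, where $C$ depends only on $U$.
\end{lem}

\begin{proof}
We may assume that $\eta$ is small. Let $I=[1-\eta,1]$, and let $\omega$ be the harmonic measure of $I$ in $U\setminus I$. The two-constants theorem gives $0\le\omega(0)\max_I\log|\Delta|+\cE$. So it suffices to show that $\omega(0)\ge c/\log(1/\eta)$.

The Green function of $\C\setminus I$ with pole at infinity satisfies $\mathsf g(z)=\log(4|z-1|/\eta)+O(\eta)$ for $|z-1|\ge\tau_0/4$. Let $\mathsf g_0$ be its minimum on the circle $|z-1|=\tau_0/2$. By the maximum principle, $\omega\ge1-\mathsf g/\mathsf g_0$ inside this circle. Hence $\omega(1-\tau_0/4)\ge c/\log(1/\eta)$, and Harnack's inequality carries this bound to the point $0$.
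\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $\beta=1$]
The two traces of $F$ on $\R$ agree, so $|DF|(\R)=0$. By dominated convergence,
\[
\cE_N=\log N+\sqrt N\int\frac{d|DF|}{1+\sqrt N|y|}=o(\sqrt N).
\]
Part (ii) now follows from Propositions~\ref{prop:U} and \ref{prop:compare}(ii) and Lemma~\ref{lem:line}.

For part (i), put $\Lambda_N(\tau)=N^{-1/2}\big(\log\E\,e^{\tau X^{(1)}}-\tau N\int_\D f\,dA\big)$. By Proposition~\ref{prop:U} and Lemma~\ref{lem:line}, uniformly on $[0,1]$,
\[
\Lambda_N(\tau)=\Lambda^{(1)}(\tau)+\frac{\log\Delta(\tau)}{2\sqrt N}+o(1).
\]
Proposition~\ref{prop:compare}(i) gives $\limsup\Lambda_N(1)\le\Lambda^{(1)}(1)$. For fixed $\eta$, Lemma~\ref{lem:cartan} gives points $\tau_N\in[1-\eta,1]$ with $\Lambda_N(\tau_N)\ge\Lambda^{(1)}(\tau_N)-o(1)$. Since $\Lambda_N$ is convex and vanishes at $0$, we have $\Lambda_N(1)\ge\Lambda_N(\tau_N)/\tau_N$. Therefore
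\[
\liminf_{N\to\infty}\Lambda_N(1)\ge\min_{1-\eta\le\tau\le1}\Lambda^{(1)}(\tau)/\tau .
\]
Letting $\eta\to0$ completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:domain}]
Take $f=t\one_\Omega$ and $g=s\one_{\Omega\cap\R}$. Then $F=t(\one_\Omega+\one_{\Omega'})$ and $F_0=2t\one_{\Omega\cap\R}$. Up to null sets, $F$ jumps by $|t|$ on the symmetric difference of the two reduced boundaries, which has length $2\ell_1$. On their intersection it jumps by $2|t|$ where the normals agree, and has no jump where they are opposite. This gives $\Lambda_\Omega$.

Since $\Lambda_\Omega$ is finite and differentiable on $\R^2$, the G\"artner--Ellis theorem \cite[Theorem 2.3.6]{DZ} gives the large deviation principle. The joint cumulants follow from Theorem~\ref{thm:main}(ii) by polarisation. After rescaling by $N^{1/4}$, those of order at least three tend to zero.
\end{proof}

\subsection{Centred discs}

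To obtain errors in terms of $R$ rather than $N$, we need to know that $Z_N$ stabilises when $N$ is large compared with $R$.

\begin{lem}\label{lem:stable}
Let $R\ge2$, $u=\exp(s\one_{[-R,R]})$ and $v=\exp(2t\one_{D_R})$, with complex $|s|,|t|\le C_0$. Then $|Z_N^2-Z_{N'}^2|\le\exp(CR^8-N)$ for $N'\ge N\ge CR^2$.
\end{lem}

\begin{proof}
Let $\alpha_j=\max_{|z|\le R}|e_j(z)|\le\min(1,R^j/\sqrt{j!})$. Then $\alpha_j\le e^{-2j}$ for $j\ge e^5R^2$, and $\sum_j\alpha_j\le CR^2$. The function $e_\diamond=e_{N-1}/\gamma_N$ is $O(e^{-N})$ on $\overline{D_R}$, and $\int_x^\infty ue_\diamond=1+O(Re^{-N})$ for $|x|\le R$. The symbol of $\sA-1$ is a measure on $\overline{D_R}$ of mass $O(R^2)$.

Consider the matrix of $M-1$ in the basis $e_\diamond,e_0,\dots,e_{N-2}$. The columns $k\ge0$ have the entries
\[
Y_{jk}=\langle(\sA-1-\sV)e_k,e_j\rangle=O(R^2\alpha_j),\qquad Y_{\diamond k}=B(e_0,e_k)=O(1),
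\]
which do not depend on $N$. By the estimates on $e_\diamond$, and by \eqref{eq:B0} for the corner, the remaining column has the entries
\[
Y_{j\diamond}=-\frac1{\sqrt{2\pi}}\sum_l[u]_l\,e_j(x_l),\qquad Y_{\diamond\diamond}=\frac1{\sqrt{2\pi}}\int_\R(u-1)e_0\,dx,
\]
up to errors $O(R^2\alpha_je^{-N})$ and $O(R^2e^{-N})$, respectively.

These formulas define an infinite matrix $Y$, independent of $N$, with $\|Y\|_\bullet:=\sum_j\sup_k|Y_{jk}|\le CR^4$. Let $Y^{(N)}$ be obtained from $Y$ by restoring the errors and setting the rows $j\ge N-1$ to zero. Then $Z_N^2=\det(1+Y^{(N)})$ and $\|Y^{(N)}-Y\|_\bullet\le CR^4e^{-N}$. Expand the determinant in principal minors, and change one row at a time using Hadamard's inequality. This gives
\[
|Z_N^2-Z_{N'}^2|\le\|Y^{(N)}-Y^{(N')}\|_\bullet\sum_{q\ge1}\frac{q^{q/2}(CR^4)^{q-1}}{(q-1)!}\le\exp(C'R^8-N).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:disc}]
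Take $f=t\one_{D_a}$, $g=s\one_{[-a,a]}$ and $\tau_0=(1+4C_0)^{-1}$. Then
\[
\cE_N=\log N+2|t|\int_0^{2\pi}\frac{R\,d\theta}{1+R|\sin\theta|}=O(\log N).
\]
By Lemmas~\ref{lem:disc} and \ref{lem:line}, uniformly on $U$,
\[
\log\det T_N(v)+\log\det S_N(u^2/v_0)=2\mathcal L_{N,R}(\tau s,\tau t)+O(1).
\]
On $[0,1]$ the derivative of $\log\Delta$ is $O(N)$. This holds because $|X^{(1)}|\le C_0N$, and because the two $N\times N$ matrices have bounded inverses and bounded $\tau$-derivatives. Proposition~\ref{prop:compare}(i) and Lemma~\ref{lem:cartan} with $\eta=1/N$ therefore give $\log\Delta(1)=O(\log^2N)$. Proposition~\ref{prop:compare}(ii) and polarisation give the cumulants with error $O(\log^{j+k}N)$.

Let $N_0=\lceil C_1R^8\rceil$ with $C_1$ large. For $N\le N_0$ we have $\log N=O(\log R)$, and the theorem is proved. For $N>N_0$, Lemma~\ref{lem:stable} gives $|Z_N^2-Z_{N_0}^2|\le e^{-N_0/2}$. Also, $\mathcal L_{N,R}-\mathcal L_{N_0,R}$ and its derivatives at $0$ are $O(1)$, because $\cS\ge R$ for both sizes.

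For real $s,t$, the first part of the proof gives $Z_{N_0}^2\ge\exp(-CR^2-C\log^2N_0)\ge2e^{-N_0/2}$. So \eqref{eq:disc} passes from $N_0$ to $N$. Finally, the cumulants of order $p$ are fixed polynomials in the Taylor coefficients of $Z_N^2$ up to order $p$. These coefficients are $O(N_0^p)$ at size $N_0$, and they change by $O(e^{-N_0/2})$ when $N_0$ is replaced by $N$. So the cumulant estimates pass to $N$ as well.
\end{proof}

\section{Full counting statistics of the symplectic Ginibre ensemble}\label{sec:S}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $\beta=4$]
Let $n=2N$ and $v=e^{\tau F_n}$. By de Bruijn's formula, as in \cite[Section 5]{ABES}, $\E\,e^{\tau X^{(4)}}$ is proportional to the Pfaffian of
\[
\Big[\int(z^j\bar z^k-z^k\bar z^j)(z-\bar z)\,v\,e^{-|z|^2}\,dA\Big]_{j,k=0}^{n-1}.
\]
Since $v(\bar z)=v(z)$, the two terms contribute equally. Hence
\[
\big(\E\,e^{\tau X^{(4)}}\big)^2=\frac{\det T_n(2yv)}{\det\sJ},\qquad \sJ=T_n(2y)=-iP_nLP_n .
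\]
The tridiagonal matrix $\sJ$ has as eigenvalues the zeros of the Hermite polynomial $\mathrm{He}_n$. They are symmetric about $0$, and nonzero because $n$ is even. By Sturm comparison they are at least $\pi/\sqrt{n+1/2}$ apart. So the $j$-th smallest of their moduli is at least $cj/\sqrt n$.

Identity \eqref{eq:ibp} with $h=v$ gives
\[
T_n(2yv)=\sJ\,T_n(v)-iT_n(\db v)+Y,\qquad Y\psi=i\sqrt n\,\langle T(v)\psi,e_n\rangle\,e_{n-1}.
\]
Consequently
\[
\Delta(\tau):=\frac{\big(\E\,e^{\tau X^{(4)}}\big)^2}{\det T_n(v)}=\det\Big(1+\sJ^{-1}\big(Y-iT_n(\db v)\big)T_n(v)^{-1}\Big).
\]
We claim that $\sup_U\log|\Delta|=o(\sqrt n)$. Fix $\delta\in(0,1)$, and let $\Pi$ be the spectral projection of $\sJ$ for $[-\delta,\delta]$. By \eqref{eq:ld} it suffices to estimate three terms.

The term containing $Y$ has rank one and norm $O(n)$, so it contributes $O(\log n)$.

Next, $\|T_n(\db v)\|\le C$ by \eqref{eq:dbar}. Using $\log(1+x)\le\sqrt x$, we get
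\[
\ld\big(\sJ^{-1}\Pi\,T_n(\db v)T_n(v)^{-1}\big)\le\sum_{j\le C\delta\sqrt n}\log\Big(1+\frac{C\sqrt n}j\Big)\le C\sqrt{\delta n}.
\]

The last term, with $1-\Pi$ in place of $\Pi$, has trace norm at most $C\int\rho\,d|DF_n|$, where $\rho(z)=\|\sJ^{-1}(1-\Pi)P_nk_z\|\le1/\delta$. For $z=x+iy$,
\[
\|(\sJ-2y)P_nk_z\|\le2\|(\im(\cdot)-y)k_z\|+\sqrt n\,|e_n(z)|\le Cn^{1/4}.
\]
Applying $\sJ^{-1}(1-\Pi)$ gives $2|y|\rho(z)\le1+Cn^{1/4}/\delta$. Since $|DF|(\R)=0$, it follows that
\[
\int\rho\,d|DF_n|\le\frac{C\sqrt n}\delta\int\min\Big(1,\frac1{n^{1/4}|y|}\Big)\,d|DF|=o(\sqrt n).
\]
Letting $n\to\infty$ and then $\delta\to0$ proves the claim. Proposition~\ref{prop:U}, Lemma~\ref{lem:cartan} and convexity now give \eqref{eq:main} exactly as for $\beta=1$.
\end{proof}

\section{Conclusions and open questions}\label{sec:conc}

At order $\sqrt N$, the counting statistics of the three Ginibre ensembles are governed by a single function $\Phi$, integrated along the boundary of the domain after symmetrisation in the Pfaffian cases. The GinOE has one further contribution $\Psi$ from the real axis, which appears only when real and non-real eigenvalues are weighted differently.

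Several questions remain. For the GinSE in general domains we have obtained the Laplace transform, but not the convergence of the individual cumulants. That would require an analogue of Proposition~\ref{prop:compare}(ii). We do not know the true size of the error in Theorem~\ref{thm:disc}, and Proposition~\ref{prop:exact} may be a starting point for computing a constant term like the one in \cite{Ch}. Finally, the method relies on the Gaussian structure, and it says nothing about matrices with general independent entries.

\appendix

\section{Functions of bounded variation}\label{app}

The following facts about a real $v\in\BV$ can be found in \cite[Chapters 2 and 3]{AFP}. For complex functions we apply them to the real and imaginary parts.

\begin{itemize}
\item[(B1)] We have $\int|v(z+h)-v(z)|\,d^2z\le|h|\,|Dv|(\C)$. If $v_D$ is the average of $v$ over a disc $D$, then $\int_D|v-v_D|^2\,d^2z\le C|Dv|(D)^2$ with an absolute constant.

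\item[(B2)] The jump set $J_v$ consists of the points $w$ at which $v(w+\eps\,\cdot)$ converges in $L^1_{\rm loc}$ to a function $v_w$ that takes two distinct values $v^\pm$ on half-planes $\{\pm\zeta\cdot\nu_w>0\}$, where $|\nu_w|=1$. On $J_v$ we have $|Dv|=|v^+-v^-|\HH$. For $\HH$-almost every $w\in J_v$, the measures $\eps^{-1}|Dv|(w+\eps\,\cdot)$ converge vaguely to $|v^+-v^-|$ times length on the line $\{\zeta\cdot\nu_w=0\}$. For $|Dv|$-almost every $w\notin J_v$, they converge to zero.

\item[(B3)] On a line or circle $\Gamma$, the function $v$ has a trace from each side. It is the $L^1$ limit of the restrictions of $v$ to parallel lines or concentric circles, a null set of them being excluded, and the Gauss--Green formula holds with it. The two traces agree almost everywhere on $\Gamma\setminus J_v$. Almost everywhere on $\Gamma\cap J_v$ they equal $v^\pm$, and $\nu_w$ is normal to $\Gamma$.

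\item[(B4)] If $\phi$ is $C^1$, then $\phi(v)\in\BV$ and $|D\phi(v)|\le C|Dv|$. The traces and one-sided values of $\phi(v)$ are obtained by applying $\phi$ to those of $v$.
\end{itemize}

We also used the following consequence. If $v(\bar z)=v(z)$, then for almost every $\zeta\in\C$,
\begin{equation}\label{eq:trace}
\int_\R|v(x+\zeta)-v_0(x)|\,dx\le(2+|\zeta|)\,|Dv|\big(\{|y|<1+|\zeta|\}\big)\le(2+|\zeta|)^2\int\frac{d|Dv|}{1+|y|}.
\end{equation}
To see this, assume by symmetry that $\im\zeta>0$. Join $x$ to $x+\zeta$ through the points $x+is$ and $x+\re\zeta+is$, integrate over $x$, and average over $s\in(0,1)$. Each vertical step costs at most the variation of $v$ in the strip, and the horizontal step costs at most $|\zeta|$ times this variation.

\end{document}
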